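\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rep}{\textup{Rep}}
\newcommand{\Fun}{\textup{Fun}}
\newcommand{\Perf}{\textup{Perf}}
\newcommand{\Sym}{\textup{Sym}}
\newcommand{\tr}{\textup{tr}}
\newcommand{\id}{\textup{id}}
\newcommand{\res}{\textup{res}}
\newcommand{\ind}{\textup{ind}}
\newcommand{\ra}{\longrightarrow}
\newcommand{\mc}{\mathcal}

\title{Coassembly and fixed points of finite spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
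\keywords{Swan theory, coassembly, Burnside ring, Segal conjecture, Smith theory}

\begin{document}

\begin{abstract}
The Swan theory of the sphere is the $K$-theory of finite spectra with an action of a finite group $G$. Coassembly and the trace send it to the stable cohomotopy of $BG$, which is a completion of the Burnside ring. We prove that the image is exactly that of the uncompleted Burnside ring, for every $G$. Although these actions need not be built from $G$-sets, we show that they have a Smith theory: each $p$-subgroup has a fixed point homology theory that satisfies the K\"unneth formula, Floyd's inequality, and the Lefschetz formula. This gives integral summands of Swan theory and, for abelian $p$-groups, a rationally injective tom Dieck map in all degrees.
\end{abstract}

\maketitle
\parskip 0ex
\tableofcontents
\parskip 2ex

\section{Introduction.}

A complex representation of a finite group $G$ is determined by its character. If vector spaces are replaced by perfect modules over a ring spectrum $R$, the representation ring is replaced by the \emph{Swan theory} $G^R(R[G])$, the $K$-theory of perfect $R$-modules with a homotopy coherent $G$-action. Malkiewich introduced this spectrum in \cite{mal}, along with a \emph{coassembly map} to $F(BG_+,K(R))$, and used it to factor the norm map of $K(R)$ through $K(R[G])$. It has since become a tool for descent in chromatic $K$-theory \cite{cmnn}.

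The universal case is the sphere spectrum. Here coassembly and the trace $A(*) \to \Sph$ provide a character map
\begin{equation}\label{character}
\chi: \pi_0 G^\Sph(\Sph[G]) \ra \pi_0 F(BG_+,A(*)) \ra \pi^0(BG),
\end{equation}
which sends a finite spectrum with $G$-action to its Euler characteristic. By the Segal conjecture \cite{carlsson}, the target is the completion of the Burnside ring $\Omega(G)$ at its augmentation ideal. So $\chi(X)$ assigns to each $p$-subgroup $H$ a $p$-adic number, which plays the role of the Euler characteristic of the $H$-fixed points of $X$. Malkiewich used this map to show that, for a $p$-group $G$, the $p$-completed Swan theory has $\Omega(G)^\wedge_p$ as a summand of $\pi_0$. That argument leaves open what happens before completing.

\begin{question}\label{main_question}
Which classes in $\pi^0(BG)$ are Euler characteristics of finite spectra with $G$-action? Do they count anything like fixed points?
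\end{question}

Two unstable analogues are understood. The vector bundles over $BG$ are governed by uncompleted representation rings, by Dwyer--Zabrodsky \cite{dz} and Jackowski--Oliver \cite{jo}. For a $p$-group acting on a space, the fixed points can be recovered $p$-adically from the homotopy action, by Lannes \cite{lannes} and Dwyer--Wilkerson \cite{dw}; see \cite{bs} for a recent treatment. These results rest on the Sullivan conjecture and on unstable modules over the Steenrod algebra, and they do not apply to spectra. Indeed, $C_2$ has uncountably many actions on $\Sph$, and most of them cannot be built from $C_2$-sets by cofibers and retracts (Remark \ref{exotic}).

Our main theorem says that the characters are nevertheless as rigid as they could be.

\begin{thm}\label{main}
For every finite group $G$, the image of \eqref{character} is equal to the image of the Burnside ring $\Omega(G) \to \pi^0(BG)$. That is, every finite spectrum with $G$-action has the Euler characteristic of a virtual finite $G$-set.
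\end{thm}

The idea is short enough to give here. If $X$ has $d$ cells, then a sufficiently large Schur functor ought to kill $X$. Most Schur functors exist only after rationalizing, which would destroy the cohomotopy of $BG$. But those attached to $p$-cores are defined by idempotents in $\Z_{(p)}[\Sigma_n]$. They cut out summands of $X^{\otimes n}$, and the vanishing of a summand can be checked after forgetting the action. Taking the trace of such an idempotent shows that $\chi(X)$ is a root of a polynomial whose roots are all integers. So the $p$-adic numbers above are ordinary integers, and the primes can then be patched together inside $\Omega(G)$.

The same vanishing shows that these integers are Euler characteristics of actual homology groups. This answers the second half of Question \ref{main_question}. Below, $L[u^{\pm 1}]$ denotes the $2$-periodic Eilenberg--MacLane ring spectrum of a field $L$ of characteristic zero. Its perfect modules are classified by their homotopy groups, which are finite-dimensional $\Z/2$-graded vector spaces.

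\begin{thm}\label{smith}
Let $G$ be a finite group and $H$ a $p$-subgroup. There is a field $L \supset \Q_p$ and an exact symmetric monoidal functor $F^H$, from finite spectra with $G$-action to perfect $L[u^{\pm 1}]$-modules, whose $\Z/2$-graded homotopy groups $h^H_*(X)$ have the following properties.
\begin{enumerate}
\item If $Y$ is a finite based $G$-CW complex, then $h^H_*(\Sigma^\infty Y) \cong \widetilde H_*(Y^H;L)$ naturally, with the grading reduced mod $2$.
\item (Floyd's inequality.) $\dim_L h^H_*(X) \leq \dim_{\F_p} H_*(X;\F_p)$.
\item The Euler characteristic of $h^H_*(X)$ is the number of $H$-fixed points of any virtual $G$-set that represents $\chi(X)$.
\item (Lefschetz formula.) If $g \in G$ has $p$-power order and centralizes $H$, then the Lefschetz number of $g$ on $h^H_*(X)$ is the Euler characteristic of $h_*^{\langle H,g\rangle}(X)$.
\end{enumerate}
\end{thm}

One consequence is that the completion can be removed from Malkiewich's summand.

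\begin{cor}\label{intro_summand}
If $G$ is a finite $p$-group, then $\Omega(G)$ is a ring retract of $\pi_0 G^\Sph(\Sph[G])$. It is a direct summand of $\pi_0 G^R(R[G])$ for every ring spectrum $R$ augmented over the sphere.
\end{cor}

Since the functors $F^H$ are exact, they also detect higher Swan groups.

\begin{cor}\label{intro_higher}
If $G$ is a finite abelian $p$-group, then the Cartan maps of its quotients define a map
\[ \bigvee_{H \leq G} A(B(G/H)) \ra G^\Sph(\Sph[G]) \]
that is injective on all rational homotopy groups.
\end{cor}

The technical core of the paper involves neither the sphere nor a finite group. Say that a perfect $R$-module has \emph{size at most $d$} if it is a retract of an $R$-module with $d$ cells.

\begin{prop}\label{general}
Let $R$ be a $p$-local commutative ring spectrum, $B$ a connected space, and $X$ a local system of perfect $R$-modules on $B$ whose fiber has size at most $d$.
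\begin{enumerate}
\item Every ring homomorphism from $R^0(B)$ to a domain of characteristic zero sends $\chi(X)$ to an integer of absolute value at most $d$.
\item If $F: \Fun(B,\Perf(R)) \to \Perf(L[u^{\pm 1}])$ is exact and symmetric monoidal, then $F(X)$ has total dimension at most $d$.
\item For every nonzero rational commutative $F(B_+,R)$-algebra $E$ there is such a functor $F$, for some field $L$, whose effect $R^0(B) \to L$ on endomorphisms of the unit factors through $\pi_0 E$.
\end{enumerate}
\end{prop}

Two of our tools are borrowed. The idempotents are those of J.~H.~Smith \cite[App.~C]{ravenel}, which Kuhn and Lloyd \cite{kl} used to pass from Smith theorems to Floyd inequalities for finite $G$-complexes. The construction of fiber functors from the vanishing of Schur functors is Deligne's \cite{deligne}, and Hyslop \cite{hyslop} has brought Deligne's methods to rational stable $\infty$-categories. What we add is that all local systems of perfect modules satisfy Deligne's hypothesis, with a sharp bound on the dimension, and that the resulting functors obey Smith theory. We should also say what is not proved here. We determine the image of \eqref{character} but not its kernel, so we do not compute the whole Swan ring.

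The paper is organized as follows. In \S\ref{applications} we deduce the corollaries and pose some questions. In \S\ref{marks} we recall Euler characteristics and the form of the Segal conjecture that we need. In \S\ref{idempotents} we prove the vanishing of Smith's idempotents, and in \S\ref{burnside} we deduce Theorem \ref{main}. In \S\ref{homology} we construct the functors $F^H$, and in \S\ref{lefschetz} we prove the Lefschetz formula.

\section{Applications and open questions.}\label{applications}

We begin with the example showing that our theorems do not reduce to statements about finite $G$-complexes. We claim no originality for it.

\begin{rmk}\label{exotic}
Let $\sigma$ be the sign representation of $C_2$. The class $\sigma - 1$ generates $\widetilde{KO}{}^0(BC_2) \cong \Z_2$ as a $\Z_2$-module. So each $a \in \Z_2$ gives a stable spherical fibration $J(a(\sigma-1))$ over $BC_2$, that is, an action of $C_2$ on $\Sph$. Call it $\Sph_a$.

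The functor $X \mapsto t^{-1}H^*(X_{hC_2};\F_2)$ is cohomological, with values in graded $\F_2[t^{\pm 1}]$-modules with a compatible Steenrod action. It kills the free orbit and sends the trivial orbit to the simple object $\F_2[t^{\pm 1}]$. On the thick subcategory generated by the orbits, all composition factors are therefore suspensions of $\F_2[t^{\pm 1}]$, and so contain a nonzero class fixed by the total square. But $\Sph_a$ goes to the rank one module on a Thom class $U$, with
\[ Sq(t^jU) = (1+t)^{a+j}\,t^jU. \]
Hence $\Sph_a$ lies outside that thick subcategory unless $a \in \Z$. Theorem \ref{smith} still applies: $h^{C_2}_*(\Sph_a)$ is a line, whose parity is that of $a$.
\end{rmk}

Our first application contains Corollary \ref{intro_summand}.

\begin{cor}
Let $G$ be a finite group and $R$ a ring spectrum augmented over the sphere. Then $\pi_0 G^R(R[G])$ has a free abelian summand whose rank is the number of conjugacy classes of subgroups of prime power order. If $G$ is a $p$-group, this summand may be taken to be $\Omega(G)$, and for $R = \Sph$ it is a ring retract.
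\end{cor}

\begin{proof}
The unit and the augmentation make $G^\Sph(\Sph[G])$ a retract of $G^R(R[G])$. By Theorem \ref{main}, $\pi_0 G^\Sph(\Sph[G])$ surjects onto the image of $\Omega(G)$ in $\pi^0(BG)$. By Lemma \ref{detect} this image is free abelian of the stated rank. If $G$ is a $p$-group then $\Omega(G) \to \pi^0(BG)$ is injective, so $\chi$ is a ring homomorphism left inverse to $T \mapsto \Sigma^\infty_+ T$.
\end{proof}

Floyd's inequality and Lemma \ref{detect} give a finiteness statement, which should be compared with Remark \ref{exotic}.

\begin{cor}
Fix a finite group $G$ and a finite spectrum $X$. As the action of $G$ on $X$ varies, $\chi(X) \in \pi^0(BG)$ takes only finitely many values.
\end{cor}

Proposition \ref{general} applies equally to Morava $E$-theory. If $X$ is a perfect $E_n$-module with $G$-action, it says that all the Hopkins--Kuhn--Ravenel character values \cite{hkr} of $\chi(X) \in E_n^0(BG)$ are integers, bounded by the number of cells of $X$.

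Now we turn to higher degrees.

\begin{proof}[Proof of Corollary \ref{intro_higher}]
On the summand indexed by $H$, the map is induced by regarding a perfect $\Sph[G/H]$-module as a finite spectrum with $G$-action. Since $G$ is abelian, we can pull back along the multiplication $H \times G \to G$ and then apply the functor $F^H$ of the group $H$. This gives an exact functor
\[ \widetilde F^H: \Fun(BG,\Perf(\Sph)) \ra \Fun(BG,\Perf(L[u^{\pm 1}])) \simeq \Perf(L[G][u^{\pm 1}]). \]
By Theorem \ref{smith}(1) it vanishes on $\Perf(\Sph[G/H'])$ unless $H \leq H'$. On $\Perf(\Sph[G/H])$ it is extension of scalars to the direct factor $L[G/H][u^{\pm 1}]$. By triangularity, it is enough to show that for a finite group $W$ each of the maps
\[ K(\Sph[W]) \ra K(\Z[W]) \ra K(\Q[W]) \ra K(L[W]) \ra K(L[W][u^{\pm 1}]) \]
is rationally injective.

The first is a rational equivalence, and the second is rationally injective by theorems of Swan, Bass and Kuku \cite{kuku}. For the third, $L$ is a filtered colimit of finitely generated $\Q$-algebras. Each of these maps to a number field, to which the transfer applies.

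For the last, put $\Lambda = L[W]$. By the theorem of the heart \cite{barwick}, the $u$-power torsion perfect $\Lambda[u]$-modules have $K$-theory $K(\Lambda)$. Its map to $K(\Lambda[u])$ is induced by $V \mapsto \textup{cofib}(u: \Sigma^2 V[u] \to V[u])$, which is null by additivity. So the localization sequence shows that $K_*(\Lambda[u]) \to K_*(\Lambda[u^{\pm 1}])$ is injective. Finally, $K(\Lambda)$ is a retract of $K(\Lambda[u])$.
\end{proof}

For a nonabelian group, only the centralizer of $H$ visibly acts on $F^H$. An action of the normalizer would allow the argument above to treat all Weyl groups.

\begin{question}
Is $F^H$ unique up to extension of the field $L$? Is it compatible with the action of the normalizer of $H$?
\end{question}

\begin{question}
What is the kernel of \eqref{character}?
\end{question}

\section{Euler characteristics and marks.}\label{marks}

\subsection{Local systems of perfect modules.}

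We work with $\infty$-categories, and commutative ring spectra are $E_\infty$. If $R$ is one and $B$ is a space, we write
\[ \Rep(B;R) = \Fun(B,\Perf(R)). \]
This is a stable symmetric monoidal $\infty$-category in which every object is dualizable. The endomorphism spectrum of its unit $\one$ is $F(B_+,R)$. The $K$-theory of $\Rep(BG;R)$ is the Swan theory $G^R(R[G])$.

\begin{df}
An endomorphism $f$ of $X \in \Rep(B;R)$ has a trace $\tr(f) \in R^0(B)$. The \emph{Euler characteristic} of $X$ is $\chi(X) = \tr(\id_X)$.
\end{df}

The Euler characteristic is multiplicative, and additive in cofiber sequences \cite{may}, so it is a ring homomorphism on $K_0$. For $R = \Sph$ and $B = BG$ this homomorphism is \eqref{character}. Indeed, coassembly sends $X$ to the composite of its classifying map $BG \to \Perf(\Sph)^\simeq$ with the canonical map to $\Omega^\infty A(*)$ \cite{mal,mm}, and on $\Perf(\Sph)^\simeq$ the trace to $THH(\Sph) = \Sph$ takes an object to the trace of its identity \cite{hss}.

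Symmetric monoidal functors preserve traces. We will also use the following identity, valid in any symmetric monoidal category, in which $\sigma$ is a cyclic permutation of the factors of $X^{\otimes s}$:
\begin{equation}\label{cyclic}
\tr(\sigma \circ (f \otimes \id \otimes \cdots \otimes \id)) = \tr(f).
\end{equation}

\subsection{The Segal conjecture.}

For $H \leq G$, let $\phi_H: \Omega(G) \to \Z$ be the \emph{mark} $T \mapsto |T^H|$. Taken over all conjugacy classes, the marks embed $\Omega(G)$ with finite index in a product of copies of $\Z$. Let $\alpha: \Omega(G) \to \pi^0(BG)$ send $T$ to $\chi(\Sigma^\infty_+ T)$, and let $\Sph_p$ be the $p$-complete sphere.

\begin{thm}[Carlsson \cite{carlsson}, May--McClure \cite{maymcclure}]\label{segal}
If $P$ is a finite $p$-group, the map $\Sph^P \to \Sph^{hP}$ out of the fixed points of the genuine equivariant sphere is a $p$-adic equivalence. On $\pi_0$, the map $\alpha$ induces an isomorphism
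\[ \Omega(P) \otimes \Z_p \cong \Sph_p^0(BP). \]
\end{thm}

\begin{df}
If $H$ is a $p$-subgroup of $G$, we also write $\phi_H$ for the ring homomorphism
\[ \pi^0(BG) \ra \Sph_p^0(BH) \cong \Omega(H) \otimes \Z_p \overset{\phi_H}\ra \Z_p. \]
\end{df}

This agrees with the old $\phi_H$ on the image of $\alpha$. It depends only on the conjugacy class of $H$, and $\phi_1$ is the degree, for any $p$. If $\rho: K \to G$ is a homomorphism from a $p$-group, then $\phi_K \circ \rho^* = \phi_{\rho(K)}$, as one checks on finite sets. Let $\mc P$ be the set of subgroups of $G$ of prime power order, including the trivial one.

\begin{lem}\label{detect}
An element of $\pi^0(BG)$ is determined by its marks $\phi_H$ for $H \in \mc P$.
\end{lem}

\begin{proof}
The reduced homology groups of $BG$ are finite, so the reduced part of $\pi^0(BG)$ is the product over $p$ of the reduced parts of $\Sph_p^0(BG)$. By the transfer, $\Sph_p^0(BG)$ injects into $\Sph_p^0(BP)$ for a Sylow $p$-subgroup $P$. The marks are jointly injective on $\Omega(P) \otimes \Z_p$.
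\end{proof}

\section{Smith's idempotents on local systems.}\label{idempotents}

For a partition $\lambda$ of $n$, let $c_\lambda \in \Z[\Sigma_n]$ be a Young symmetrizer. Recall that $c_\lambda^2 = h(\lambda)c_\lambda$, where $h(\lambda)$ is the product of the hook lengths. We need the following classical fact, in which $\Sigma_n$ acts with the Koszul sign rule.

\begin{thm}[{Berele--Regev \cite{br}; see also \cite[\S 1]{deligne}}]\label{hook}
Let $V$ be a $\Z/2$-graded vector space over a field of characteristic zero, with even dimension $a$ and odd dimension $b$. Then $c_\lambda V^{\otimes n} = 0$ if and only if $\lambda_{a+1} \geq b+1$.
\end{thm}

Fix a prime $p$ and an integer $d \geq 1$. Put $N = 2d+1$, and let
\[ \lambda = \big((p-1)N,\ (p-1)(N-1),\ \ldots,\ p-1\big), \qquad n = |\lambda|. \]
Consider a box of $\lambda$, and write its arm length as $(p-1)\ell + r$ with $0 \leq r \leq p-2$. Its leg length is then $\ell$, so its hook length is $p\ell + r + 1$. This is prime to $p$, so the following definition makes sense.

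\begin{df}
The \emph{Smith idempotent} is $e_d = c_\lambda / h(\lambda) \in \Z_{(p)}[\Sigma_n]$.
\end{df}

\begin{lem}\label{linear}
Let $V$ be as in Theorem \ref{hook}. If $\dim V \leq d$ then $e_d V^{\otimes n} = 0$. Conversely, if $e_d V^{\otimes n} = 0$ then $\dim V \leq 3(p-1)d$.
\end{lem}

\begin{proof}
The first claim holds because $\lambda_{d+1} = (p-1)(d+1) \geq d+1$. For the second, we have $b + 1 \leq \lambda_{a+1} = (p-1)(N-a)$, so that $a + b < (p-1)N \leq 3(p-1)d$.
\end{proof}

For the rest of this section $R$ is a $p$-local commutative ring spectrum and $B$ is connected. For any $X \in \Rep(B;R)$, the ring $\Z_{(p)}[\Sigma_n]$ acts on $X^{\otimes n}$ in the homotopy category.

\begin{prop}\label{vanishing}
If the fiber of $X$ has size at most $d$, then $e_d$ acts as zero on $X^{\otimes n}$.
\end{prop}

\begin{proof}
Form the mapping telescope of $e_d$ in the category of all local systems of $R$-modules on $B$. Since $e_d$ is idempotent, the telescope is the summand of $X^{\otimes n}$ that it defines. So it suffices to show that the telescope vanishes, and this can be checked on the fiber $M$. We are reduced to proving that $e_d\, \pi_*(M^{\otimes n}) = 0$.

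This condition passes to retracts of $M$. So we may assume that $M$ has a finite filtration whose associated graded is a sum of $d$ shifts of $R$. Then $M^{\otimes n}$ has a finite $\Sigma_n$-equivariant filtration. The homotopy of its associated graded is $\pi_* R \otimes V^{\otimes n}$, where $V$ is a free graded $\Z_{(p)}$-module of rank $d$. The module $V^{\otimes n}$ is torsion-free, so Lemma \ref{linear} shows that $e_d$ kills it. Multiplication by an idempotent is an exact functor on $\Z_{(p)}[\Sigma_n]$-modules, so the long exact sequences of the filtration finish the proof.
\end{proof}

The bounds that come directly from Proposition \ref{vanishing} are off by a constant factor. We remove the factor by taking tensor powers, using that $M^{\otimes m}$ has size at most $d^m$.

\begin{proof}[Proof of Proposition \ref{general}(1) and (2)]
By \eqref{cyclic}, a permutation with $k$ cycles has trace $\chi(X)^k$ on $X^{\otimes n}$. So the trace of $c_\lambda$ is a universal integer polynomial in $\chi(X)$. We can identify this polynomial on ordinary vector spaces, by the hook-content formula. Proposition \ref{vanishing} then gives the identity
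\[ \prod_{(i,j) \in \lambda} \big(\chi(X) + j - i\big) = 0 \qquad \textup{in } R^0(B). \]
Therefore any homomorphism $x$ to a domain of characteristic zero sends $\chi(X)$ to an integer, of absolute value at most $(p-1)N \leq 3(p-1)d$. Applied to $X^{\otimes m}$, this says that
\[ |x(\chi(X))|^m \leq 3(p-1)d^m \]
for all $m$. This proves (1).

For (2), note that homotopy groups give a symmetric monoidal functor from $\Perf(L[u^{\pm 1}])$ to $\Z/2$-graded vector spaces. So $e_d$ kills the $n$th tensor power of $\pi_* F(X)$, and Lemma \ref{linear} gives $\dim F(X) \leq 3(p-1)d$. Applied to $X^{\otimes m}$, this says that $(\dim F(X))^m \leq 3(p-1)d^m$ for all $m$.
\end{proof}

\section{Proof that the image is the Burnside ring.}\label{burnside}

It remains to recognize the elements of $\pi^0(BG)$ that come from $\Omega(G)$.

\begin{prop}\label{recognize}
A class $x \in \pi^0(BG)$ lies in the image of $\alpha$ if and only if $\phi_H(x) \in \Z$ for every $H \in \mc P$.
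\end{prop}

\begin{proof}
The condition is clearly necessary. Conversely, suppose that $f(H) = \phi_H(x)$ is integer valued. Let $C$ be the group of conjugation invariant functions $\mc P \to \Z$, and let $M \subseteq C$ be the image of $\Omega(G)$ under the marks. By Lemma \ref{detect} it is enough to show that $f \in M$. Since $C/M$ is finite, it is enough to show that $f \in M \otimes \Z_p$ for each prime $p$.

Let $P$ be a Sylow $p$-subgroup, and let $y \in \Omega(P) \otimes \Z_p$ be the restriction of $x$. The ring $\Omega(P) \otimes \Z_p$ is local, and $\res_P[G/P]$ has cardinality prime to $p$, so it is a unit. Define
\[ z = y \cdot (\res_P[G/P])^{-1}, \qquad b = \ind_P^G z \ \in\ \Omega(G) \otimes \Z_p. \]
For $H \leq P$ we have $\phi_H(z) = f(H)/|(G/P)^H|$, and this expression is invariant under conjugation in $G$. So for any $p$-subgroup $H$ of $G$,
\[ \phi_H(b) = \sum_{gP \in (G/P)^H} \phi_{g^{-1}Hg}(z) = f(H). \]
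If instead $H \in \mc P$ is not a $p$-group, then the sum is empty and $\phi_H(b) = 0$.

Let $Q \in \mc P$ be a subgroup that is not a $p$-group. Then $Q$ has no nontrivial $p$-group quotient. Dress's description of the idempotents of $\Omega(G) \otimes \Z_{(p)}$ \cite{dress} (see also \cite{yoshida}) provides an element $\epsilon_Q$ whose mark at $H$ is $1$ if $O^p(H)$ is conjugate to $Q$, and $0$ otherwise. On $\mc P$, these marks are the indicator function of the conjugacy class of $Q$. Summing over the conjugacy classes of such $Q$, we find that $b + \sum f(Q)\epsilon_Q$ has marks $f$ on all of $\mc P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X \in \Rep(BG;\Sph)$ and let $H$ be a $p$-subgroup. We apply Proposition \ref{general}(1) to $\Sph_p \otimes X \in \Rep(BH;\Sph_p)$ and the homomorphism $\phi_H: \Sph_p^0(BH) \to \Z_p$. It shows that $\phi_H(\chi(X))$ is an integer. By Proposition \ref{recognize}, $\chi(X)$ lies in the image of $\alpha$. The reverse inclusion holds by the definition of $\alpha$.
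\end{proof}

\section{Fixed point homology.}\label{homology}

\subsection{Splitting local systems.}

In this subsection we prove Proposition \ref{general}(3), following the method of \cite[\S 2]{deligne}. Let $\mc D$ be the ind-completion of $\Rep(B;R)$. Its unit is compact. For a commutative algebra $A$ in $\mc D$, let $\Gamma(A)$ be the commutative ring spectrum of maps from $\one$ to $A$. Then $A \neq 0$ if and only if $1 \neq 0$ in $\pi_0\Gamma(A)$. In particular, a filtered colimit of nonzero algebras is nonzero.

If $A$ is rational, then the symmetric and exterior powers of an $A$-module are the summands of its tensor powers given by the usual idempotents. The free commutative $A$-algebra on $M$ is $\bigoplus_k \Sym^k M$.

\begin{lem}\label{split_one}
Let $A$ be a rational commutative algebra in $\mc D$, and $M$ a nonzero dualizable $A$-module. Then there is a nonzero commutative $A$-algebra $A'$ such that $A' \otimes_A M$ has $A'$ or $\Sigma^{-1}A'$ as a direct summand.
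\end{lem}

\begin{proof}
Suppose that $\Sym^a M = 0$ and $\Lambda^b M = 0$. Every partition of $ab$ has a row of length at least $a$ or a column of length at least $b$. So every irreducible representation of $\Sigma_{ab}$ contains the trivial representation of $\Sigma_a$ or the sign representation of $\Sigma_b$. It follows that $M^{\otimes ab} = 0$. Since $M$ is a retract of $M \otimes M^\vee \otimes M$, this forces $M = 0$, a contradiction. As $\Sym^k(\Sigma M) \simeq \Sigma^k \Lambda^k M$, we may therefore replace $M$ by $\Sigma M$ if necessary, and assume that $\Sym^k M \neq 0$ for all $k$.

Let $S$ be the free commutative $A$-algebra on $M \oplus M^\vee$. The coevaluation map $A \to M \otimes M^\vee \to S$ defines an element $\delta \in \pi_0\Gamma(S)$. Its $k$th power lies in the summand $\Sym^k M \otimes \Sym^k M^\vee$, where it corresponds under duality to the identity map of $\Sym^k M$. So $\delta$ is not nilpotent. Since $\one$ is compact, $A' = S[\delta^{-1}]$ is nonzero. The inclusions of $M^\vee$ and $M$ into $S$ give $A'$-linear maps
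\[ A' \ra A' \otimes_A M \ra A' \]
whose composite is the unit $\delta$.
\end{proof}

\begin{lem}\label{split_all}
Let $A$ be a nonzero rational commutative algebra in $\mc D$, and let $X \in \Rep(B;R)$. Then there is a nonzero commutative $A$-algebra $A'$ such that $A' \otimes X$ is a finite sum of shifts of $A'$.
\end{lem}

\begin{proof}
Apply Lemma \ref{split_one} to $A \otimes X$, then to the complementary summand, and so on, as long as the complement is nonzero. After $k$ steps we have a nonzero algebra $A'$ and a summand $A' \otimes V$ of $A' \otimes X$, where $V$ is a graded $\Q$-vector space of dimension $k$. Suppose the fiber of $X$ has size at most $d$. By Proposition \ref{vanishing}, $e_d$ kills $A' \otimes V^{\otimes n}$, and hence it kills $V^{\otimes n}$. Lemma \ref{linear} gives $k \leq 3(p-1)d$, so the process stops.
\end{proof}

\begin{proof}[Proof of Proposition \ref{general}(3)]
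Start with the algebra $A_0 = \one \otimes_{F(B_+,R)} E$. It has $\Gamma(A_0) \simeq E$, because $\one$ is compact, so it is nonzero and rational. Well-order the equivalence classes of objects of $\Rep(B;R)$, and apply Lemma \ref{split_all} to each in turn, taking colimits at limit ordinals. We obtain a nonzero $A_0$-algebra $A$ such that every $A \otimes X$ is a finite sum of shifts of $A$.

The thick subcategory of $A$-modules generated by $A$ is equivalent to $\Perf(\Gamma(A))$, as a symmetric monoidal $\infty$-category. So $X \mapsto A \otimes X$ is an exact symmetric monoidal functor to $\Perf(\Gamma(A))$. By the height zero case of the chromatic Nullstellensatz \cite{bsy}, every nonzero rational commutative ring spectrum maps to $L[u^{\pm 1}]$ for some field $L$. We let $F$ be the extension of scalars along such a map out of $\Gamma(A)$. On endomorphisms of the unit it induces $R^0(B) \to \pi_0 E \to \pi_0\Gamma(A) \to L$.
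\end{proof}

\subsection{The functors $F^H$.}

Let $H$ be a $p$-subgroup of $G$. Choose $a \in \Omega(H)$ whose mark is nonzero at $H$ and zero at all proper subgroups. By Theorem \ref{segal}, the commutative ring spectrum
\[ E = F(BH_+,\Sph_p)[p^{-1},a^{-1}] \]
has $\pi_0 E = \Q_p$, and the map $\Sph_p^0(BH) \to \pi_0 E$ is $\phi_H$.

\begin{df}
Let $F$ be a functor as in Proposition \ref{general}(3) for this $E$. We define $F^H$ to be the composite
\[ \Rep(BG;\Sph) \ra \Rep(BH;\Sph_p) \overset{F}\ra \Perf(L[u^{\pm 1}]). \]
\end{df}

The field $L$ comes with an embedding of $\Q_p$. Since $F$ preserves traces, every endomorphism $f$ of $\res_H X$ satisfies
\begin{equation}\label{trace_formula}
\tr\big(f \mid h^H_0(X)\big) - \tr\big(f \mid h^H_1(X)\big) = \phi_H(\tr f).
\end{equation}

\begin{proof}[Proof of Theorem \ref{smith}(1)--(3)]
Let $K < H$ be a proper subgroup. By the projection formula, multiplication by $a$ on $\Sigma^\infty_+ H/K$ is induced from multiplication by $\res_K a = 0$. But $a$ becomes invertible in $L$, so $F$ kills $\Sigma^\infty_+ H/K$. It follows that $Y^H \to Y$ becomes an equivalence under $F$. On finite spectra with trivial action, $F$ is an exact functor preserving the unit, so it is $L[u^{\pm 1}] \otimes -$. This proves (1).

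The perfect $\Sph_p$-module $\Sph_p \otimes X$ has a minimal cell structure, with one cell for each basis element of $H_*(X;\F_p)$. So (2) follows from Proposition \ref{general}(2). Finally, (3) is \eqref{trace_formula} for $f = \id$.
\end{proof}

\section{A Lefschetz formula.}\label{lefschetz}

If $g \in G$ centralizes $H$, the homomorphism $H \times \Z \to G$ makes $g$ into an automorphism of $\res_H X$, for every $X \in \Rep(BG;\Sph)$. By \eqref{trace_formula}, part (4) of Theorem \ref{smith} is equivalent to the following statement.

\begin{thm}\label{lefschetz_marks}
Let $H$ be a $p$-subgroup of $G$, and let $g$ be an element of $p$-power order that centralizes $H$. Then $\phi_H(\tr(g \mid X)) = \phi_{\langle H,g \rangle}(\chi(X))$.
\end{thm}

We will compare both sides with the trace of a cyclic permutation. For a subgroup $K \leq K'$ of finite index, write $N_K^{K'}: \Rep(BK;\Sph) \to \Rep(BK';\Sph)$ for tensor induction, the fiberwise tensor product along the covering $BK \to BK'$. The first lemma is a finite form of the rotation invariance of traces \cite{hss}.

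\begin{lem}\label{rotation}
Let $K$ be a finite $p$-group, $z \in K$ a central element, and $Y \in \Rep(BK;\Sph)$. Then $t = \tr(z \mid Y) \in \pi^0(BK)$ satisfies $\phi_J(t) = \phi_{\langle J,z \rangle}(t)$ for every $J \leq K$.
\end{lem}

\begin{proof}
Let $s$ be a power of $p$, and form the finite $p$-group
\[ K_s = (K \times \Z)/\langle (z,-s) \rangle. \]
It contains $K$ with index $s$. The image $\zeta$ of $1 \in \Z$ is central, and $\zeta^s = z$. The restriction of $N_K^{K_s} Y$ to $K$ is $Y^{\otimes s}$, on which $\zeta$ acts by a cyclic permutation composed with $z$ on one factor. By \eqref{cyclic}, $t$ is the restriction of the class $\tr(\zeta \mid N_K^{K_s} Y) \in \pi^0(BK_s)$.

We claim that $\phi_J \equiv \phi_{\langle J,z \rangle} \pmod s$ on all of $\Omega(K_s) \otimes \Z_p$. It suffices to check this on an orbit $K_s/I$. If $z \in I$, then $z$ acts trivially on the orbit and the two marks are equal. If $z \notin I$, then the second mark is zero. In this case the cyclic $p$-group $\langle \zeta \rangle$ acts on $(K_s/I)^J$, with stabilizers $\langle \zeta \rangle \cap I$ properly contained in $\langle \zeta^s \rangle$. So the first mark is divisible by $s$.

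By Theorem \ref{segal}, it follows that $\phi_J(t) \equiv \phi_{\langle J,z \rangle}(t) \pmod s$. As $s$ was an arbitrary power of $p$, they are equal.
\end{proof}

\begin{lem}\label{diagonal}
Let $H$ be a finite $p$-group and $D = \langle \sigma \rangle$ a cyclic $p$-group. If $f$ is an endomorphism of $X \in \Rep(BH;\Sph)$, then
\[ \phi_{H \times D}\big(\tr(\sigma \circ N_H^{H \times D} f)\big) = \phi_H(\tr f). \]
\end{lem}

\begin{proof}
Let $\mc S$ be the $\infty$-category of compact genuine $D$-spectra. The norm, the geometric fixed points, and the underlying spectrum with $D$-action are symmetric monoidal functors
\[ N: \Perf(\Sph) \to \mc S, \qquad \Phi: \mc S \to \Perf(\Sph), \qquad U: \mc S \to \Rep(BD;\Sph). \]
The composite $UN$ is tensor induction, and $\Phi N \simeq \id$ \cite{hhr}. Since $D$ is abelian, $\sigma$ acts as a monoidal automorphism of the identity functor of $\mc S$, compatibly with $U$. The automorphism that it induces on $\Phi N$ is trivial, because the space of exact symmetric monoidal endofunctors of $\Perf(\Sph)$ is contractible.

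Now apply $\Fun(BH,-)$ to all of these functors. Let $\tau \in [BH_+,\Sph^D]$ be the trace of $\sigma \circ Nf$ in $\Fun(BH,\mc S)$. Then
\[ U(\tau) = \tr(\sigma \circ N_H^{H \times D} f), \qquad \Phi(\tau) = \tr(f). \]
So it suffices to show that $\phi_{H \times D} \circ U = \phi_H \circ \Phi$ on $[BH_+,\Sph^D]$.

Both sides extend $\Z_p$-linearly to $[BH_+,(\Sph^D)^\wedge_p]$. By Theorem \ref{segal}, $U$ identifies this group with $\Omega(H \times D) \otimes \Z_p$. It is therefore spanned by the Euler characteristics of the objects $\Sigma^\infty_+ T$ of $\Fun(BH,\mc S)$, where $T$ is a finite $(H \times D)$-set. On such a class the left side is $|T^{H \times D}|$ and the right side is $|(T^D)^H|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lefschetz_marks}]
By pulling back along $H \times \langle g \rangle \to G$, we may assume that $G = H \times \langle g \rangle$. Let $D = \langle \sigma \rangle$ be a cyclic group of the same order as $g$, and put
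\[ Y = N_G^{G \times D} X, \qquad t = \tr(\sigma \mid Y) \in \pi^0(B(G \times D)). \]
By \eqref{cyclic}, the restriction of $t$ to $G$ is $\chi(X)$.

Let $\sigma' = (g,\sigma)$ and $J = H \times \langle \sigma' \rangle$. Each of the subgroups $G$ and $J$ generates $G \times D$ together with $\sigma$. So two applications of Lemma \ref{rotation} give
\[ \phi_G(\chi(X)) = \phi_G(t) = \phi_{G \times D}(t) = \phi_J(t). \]
We have $GJ = G \times D$ and $G \cap J = H$. The double coset formula therefore gives an equivalence $\res_J Y \simeq N_H^J \res_H X$, natural in $X$. The central element $(g,1)$ acts on $Y$ by the tensor induction of the automorphism $g$ of $X$. So under this equivalence, $\sigma = \sigma' \cdot (g,1)^{-1}$ acts by $\sigma' \circ N_H^J(g^{-1})$. Lemma \ref{diagonal} now gives
\[ \phi_G(\chi(X)) = \phi_J(t) = \phi_H(\tr(g^{-1} \mid X)). \]
Replacing $g$ by $g^{-1}$ does not change the left side, and this finishes the proof.
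\end{proof}

In particular, take $H$ to be trivial. Then for every element $g$ of prime power order, the Lefschetz number of $g$ on $H_*(X;\Q)$ is the number of fixed points of $g$ on the virtual $G$-set of Theorem \ref{main}.

\end{document}
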